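\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_{\mathrm{m}}}
\def\ovQ{\overline{\Q}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\ab{\mathrm{ab}}
\def\cyc{\mathrm{cyc}}
\def\dv{\mathrm{div}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Abelian points and dependence modulo a group]
{Abelian points on curves and multiplicative dependence modulo a finitely generated group}
\author{Claude}
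\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the points of a curve, defined over the cyclotomic closure of a number field $K$, at which given rational functions become multiplicatively dependent modulo a finitely generated group $\Gamma$. With finitely many exceptions, they come from an explicit finite set of monomials in the functions. The same holds over the maximal abelian extension if $K$ is totally real or $\Gamma$ has no unit of infinite order. This extends a theorem of Ostafe, Sha, Shparlinski and Zannier, and treats the cyclotomic part of a problem of B\'erczes, Bugeaud, Gy\H{o}ry, Mello, Ostafe and Sha. We also make the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier uniform in an $S$-integral parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\mu$ be the group of all roots of unity, and write $K^\cyc=K(\mu)$ and $K^\ab$ for the maximal cyclotomic and abelian extensions of $K$. Let $\Gamma\subset K^*$ be a finitely generated group, with division group
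$$
\Gamma^\dv=\{\alpha\in\ovQ^*:\alpha^m\in\Gamma\text{ for some }m\geq1\}.
$$
Let $X$ be a smooth, projective, geometrically irreducible curve over $K$, and let $f_1,\ldots,f_n\in K(X)^*$. For $a\in\Z^n$ put $f^a=f_1^{a_1}\cdots f_n^{a_n}$. We assume throughout that the $f_i$ are multiplicatively independent modulo constants, so that $f^a$ is non-constant for $a\neq0$. A point $P\in X(\ovQ)$, not a zero or pole of any $f_i$, is called \emph{$\Gamma$-dependent} if $f^a(P)\in\Gamma$ for some $a\neq0$. Equivalently, $f^a(P)\in\Gamma^\dv$ for some \emph{primitive} vector $a$, that is, one with coprime coordinates.

We call a non-constant function $\varphi\in\ovQ(X)$ \emph{toric} if it is a power of a function of degree one, or equivalently if it is unramified over $\Gm=\P^1\setminus\{0,\infty\}$. For the trivial group, Ostafe, Sha, Shparlinski and Zannier \cite[Theorem~2.1]{OSSZ} proved the following.

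\begin{theorem}[Ostafe--Sha--Shparlinski--Zannier]\label{thm:OSSZ}
All but finitely many $\{1\}$-dependent points $P\in X(K^\ab)$ satisfy $f^a(P)\in\mu$ for one of the finitely many primitive vectors $a$ such that $f^a$ is toric.
\end{theorem}

In geometric terms, this concerns a curve in a torus which lies in no translate of a proper algebraic subgroup. The remaining case, a curve which lies in such a translate but in no proper algebraic subgroup, is the case of an infinite group $\Gamma$. Here the description is false, already over $\Q^\cyc$: as observed in \cite[Remark~2.6]{OSSZ}, the points $(2^m,\sqrt{8^m+1})$ on $y^2=x^3+1$ are cyclotomic and $\langle2\rangle$-dependent. The proof also fails at its first step, which is the bounded height theorem of Bombieri, Masser and Zannier \cite{BMZ}.

For general $\Gamma$ and $X=\P^1$, finiteness results for the $\Gamma$-dependent points defined over $K$ itself were obtained in \cite{BOSS,BBGMOS}, and most recently by Sha \cite{Sha}. B\'erczes, Bugeaud, Gy\H{o}ry, Mello, Ostafe and Sha \cite[Problem~1.7]{BBGMOS} asked for a version over an infinite extension.

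\begin{problem}\label{prob}
For $X=\P^1$, under what conditions are there only finitely many $\Gamma$-dependent points defined over $K(\Gamma^\dv)$?
\end{problem}

The field $K(\Gamma^\dv)$ contains $K^\cyc$, and as far as we know the question has been open for infinite $\Gamma$ even over $\Q^\cyc$, and even for $n=1$. In this paper we find the correct form of Theorem~\ref{thm:OSSZ} for arbitrary $\Gamma$. We say that a non-constant $\varphi\in\ovQ(X)$ is \emph{virtually abelian} if the extension
$$
\ovQ(X)(\varphi^{1/e})/\ovQ(\varphi^{1/e})
$$
is abelian for some $e\geq1$. Toric functions and functions of degree two are examples. Let $\cA$ be the set of primitive $a\in\Z^n$ such that $f^a$ is virtually abelian. This set depends neither on $K$ nor on $\Gamma$. It is finite, and Lemma~\ref{lem:A} bounds it explicitly.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
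\begin{enumerate}
\item[(a)] $F=K^\cyc$;
\item[(b)] $F=K^\ab$, and $K$ is totally real;
\item[(c)] $F=K^\ab$, and $\Gamma$ contains no algebraic unit of infinite order;
\item[(d)] $F=K^\ab$, and $n=1$.
\end{enumerate}
Then all but finitely many $\Gamma$-dependent points $P\in X(F)$ satisfy $f^a(P)\in\Gamma^\dv$ for some $a\in\cA$. Moreover, those which satisfy no such relation with $f^a$ toric have bounded degree over $K$.
\end{theorem}

Every $a\in\cA$ does produce infinitely many points for suitable $K$ and $\Gamma$, and so we obtain a criterion for finiteness.

\begin{corollary}\label{cor:crit}
The set $\cA$ is empty if and only if $X(K'^{\,\ab})$ has finitely many $\langle2\rangle$-dependent points for every finite extension $K'/K$. If this is the case, then $X(K'^{\,\cyc})$ has finitely many $\Gamma$-dependent points for every such $K'$ and every finitely generated $\Gamma\subset K'^*$.
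\end{corollary}

For example, take $X=\P^1$, $f_1=t$ and $f_2=1-t$. Lemma~\ref{lem:A} shows that $\cA$ consists of the primitive $a$ with $\deg f^a\leq2$. Hence, apart from finitely many exceptions, if $\alpha\in K^\cyc$ and $\alpha,1-\alpha$ are multiplicatively dependent modulo $\Gamma$, then one of
$$
\alpha,\quad1-\alpha,\quad\frac{\alpha}{1-\alpha},\quad\alpha(1-\alpha),\quad\frac{\alpha^2}{1-\alpha},\quad\frac{\alpha}{(1-\alpha)^2}
$$
lies in $\Gamma^\dv$.

The elements of $K(\Gamma^\dv)$ of bounded degree over $K^\cyc$ all lie in the cyclotomic closure of a single number field, so Theorem~\ref{thm:main} applies to them. We do not solve Problem~\ref{prob} for the whole of $K(\Gamma^\dv)$, and we do not know whether Theorem~\ref{thm:main} holds over $K^\ab$ without one of the hypotheses in (b)--(d). Our proofs are not effective.

One ingredient is of independent interest. Dvornicich and Zannier \cite[Corollary~1]{DZ} showed that if $\varphi\in K(X)$ is not a proper power in $\ovQ(X)$, then its fibres above all but finitely many roots of unity are irreducible over $K^\cyc$. Applying this to $\varphi/\gamma$ gives an exceptional set which depends on $\gamma$. We show that for $S$-integers $\gamma$ there is no such dependence.

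\begin{theorem}\label{thm:HIT}
Let $\varphi\in K(X)$ be non-constant and not toric, let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $D\geq1$. There is an integer $N$ such that, for every $S$-integer $\gamma\in\ovQ^*$ with $[K(\gamma):K]\leq D$ and every root of unity $\zeta$ of order greater than $N$, no point of $\varphi^{-1}(\gamma\zeta)$ is defined over $K(\gamma)^\ab$. If $\varphi$ is not a proper power in $\ovQ(X)$, then $N$ can be chosen so that all these fibres are irreducible over $K(\gamma)^\ab$.
\end{theorem}

The difficulty in both theorems is that the points may have large height and large degree at the same time. The product formula then gives a place at which all the conjugates of a point are very close to zeros or poles of the $f_i$. We exploit this using the fact that Frobenius and complex conjugation commute with the Galois action, as in the work of Amoroso and Dvornicich \cite{AD}. For Theorem~\ref{thm:HIT}, this restricts the poles which a tuple of conjugates can approach, and Runge's method applies on a large fibre product. For Theorem~\ref{thm:main} we must also bound the vector $a$. A large $a$ gives monomials of relatively small height which are extremely close to roots of unity. When the degree is large we rule these out by the same commutation. When it is bounded we use linear forms in logarithms, as is done for $S$-integral torsion and preperiodic points in \cite{BIR,Young}.

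Section~\ref{sec:prelim} collects the facts we need on heights, Diophantine approximation and covers of $\Gm$. Theorem~\ref{thm:HIT} is proved in Section~\ref{sec:HIT}. In Section~\ref{sec:exp} we bound the exponents of the relations, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:crit}.

\section{Preliminaries}\label{sec:prelim}

For a field $L\subset\ovQ$ put $G_L=\Gal(\ovQ/L)$, equipped with its Haar probability measure $\vol$. For each place $v$ of $K$, fix an absolute value $|\cdot|_v$ on $\ovQ$ which induces $v$ and extends a standard absolute value of $\Q$. Put $n_v=[K_v:\Q_v]/[K:\Q]$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form, and $|b|$ for the maximum norm of $b\in\R^n$.

\subsection{Heights and Weil functions}\label{subsec:heights}

The absolute logarithmic height is
$$
h(\alpha)=\sum_vn_v\int_{G_K}\log^+|\tau\alpha|_v\,d\tau.
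$$
The product formula gives $h(1/\alpha)=h(\alpha)$. So for every number field $L$, every $v$ and every $\alpha\neq0$ we have Liouville's inequality
\begin{equation}\label{eq:Liouville}
\int_{G_L}\log^+|\tau\alpha^{\pm1}|_v\,d\tau\leq[L:\Q]\,h(\alpha).
\end{equation}

Let $\Sigma$ be the set of zeros and poles of the $f_i$, and suppose that $\Sigma\subset X(K)$. For $Q\in\Sigma$ put $o_Q=(\ord_Qf_1,\ldots,\ord_Qf_n)$. These vectors span $\Q^n$, so that
$$
\deg f^b=\frac12\sum_{Q\in\Sigma}|\langle b,o_Q\rangle|\asymp|b|.
$$
Fix $Q_0\in X(K)$ and a $G_K$-invariant height $h_X\geq1$ on $X(\ovQ)$ attached to the divisor $Q_0$. Choose Weil functions $\lambda_{Q,v}\geq0$ for the points $Q\in\Sigma$. There are constants $c_v\geq0$, almost all zero, such that for $P\in X(\ovQ)\setminus\Sigma$ and $b\in\Z^n$,
\begin{gather}
\min(\lambda_{Q,v}(P),\lambda_{Q',v}(P))\leq c_v\qquad(Q\neq Q'),\label{eq:W1}\\
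\Bigl|\log|f^b(P)|_v+\sum_{Q\in\Sigma}\langle b,o_Q\rangle\lambda_{Q,v}(P)\Bigr|\leq c_v|b|,\label{eq:W2}\\
\sum_vn_v\int_{G_K}\lambda_{Q,v}(\tau P)\,d\tau=h_X(P)+O\bigl(h_X(P)^{1/2}\bigr);\label{eq:W3}
\end{gather}
see \cite[Chapters~2 and~9]{BG}. The first two formulae express $\log^+|f^b(P)|_v$ as the sum of the terms belonging to the poles of $f^b$, up to $O(c_v|b|)$. Therefore
\begin{equation}\label{eq:hmono}
h(f^b(P))=\deg(f^b)\,h_X(P)+O\bigl(|b|\,h_X(P)^{1/2}\bigr).
\end{equation}
This last formula does not use the independence of the $f_i$.

Let $z\in K(X)$ be a local parameter at $Q\in\Sigma$. If $\lambda_{Q,v}(P)$ is large, then $P$ lies in a small $v$-adic disc around $Q$ with coordinate $z$, and $\lambda_{Q,v}(P)=-\log|z(P)|_v+O(1)$. On such a disc we can write
\begin{equation}\label{eq:local}
f^b=\xi^b\,z^{\langle b,o_Q\rangle}\exp\langle b,g(z)\rangle\qquad(b\in\Z^n),
\end{equation}
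where $\xi\in(K^*)^n$, and $g=(g_1,\ldots,g_n)$ is a vector of convergent power series with $g(0)=0$.

\subsection{Diophantine results}

We use the height bound of Amoroso and Zannier \cite{AZ}.

\begin{theorem}\label{thm:AZ}
There is a constant $c(K)>0$ such that $h(\alpha)\geq c(K)$ for all non-zero $\alpha\in K^\ab\setminus\mu$.
\end{theorem}

Maurin \cite[Th\'eor\`eme~1.2]{Mau} proved that an irreducible curve in a torus over $\ovQ$, contained in no proper algebraic subgroup, has finite intersection with the union of the algebraic subgroups of codimension at least two. Applying this to the image of $(f_1,\ldots,f_n,u_1,\ldots,u_r)$, where the constants $u_i$ form a basis of a group $U$ modulo torsion, gives the following.

\begin{theorem}\label{thm:Maurin}
Let $U\subset\ovQ^*$ be a finitely generated group. Only finitely many $P\in X(\ovQ)\setminus\Sigma$ satisfy $f^a(P),f^b(P)\in U^\dv$ for some linearly independent $a,b\in\Z^n$.
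\end{theorem}

We also need Zannier's form \cite[Theorem~2.1]{Zan} of the cyclotomic irreducibility theorem.

\begin{theorem}\label{thm:Zannier}
Let $\pi:Y\to\Gm^r$ be a dominant map of finite degree over $K$, whose pull-back by the $e$-th power map is geometrically irreducible for every $e\geq1$. There is a finite union of proper torsion cosets such that every point of $Y$ above a torsion point outside this union has degree $\deg\pi$ over $K^\cyc$.
\end{theorem}

The next lemma is a standard consequence of the theory of linear forms in logarithms (compare \cite[Theorem~5.1]{Young}).

\begin{lemma}\label{lem:Baker}
Let $v$ be a place of $K$ and let $D\geq1$. There is a constant $C$ such that, if $t\in\ovQ^*\setminus\mu$ has degree at most $D$ over $K$ and $\eta\in\mu$ has order at most $M$, where $M\geq3$, then
$$
\log|t/\eta-1|_v\geq-C(h(t)+1)\log M.
$$
\end{lemma}

\begin{proof}
We may assume that $|t/\eta-1|_v\leq M^{-2}$. If $m$ is the order of $\eta$, then $0<|t^m-1|_v\leq2M|t/\eta-1|_v$. The theorems of Matveev and Yu, in the form \cite[Proposition~3.10]{BEG}, give $\log|t^m-1|_v\geq-C'(h(t)+1)\log M$, where $C'$ depends only on $[K(t):\Q]$ and the place of $\Q$ below $v$.
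\end{proof}

\subsection{Covers of the multiplicative group}

Call a non-constant $\psi\in\ovQ(X)$ \emph{reduced} if it is not a proper power in $\ovQ(X)$. In that case $T^e-\psi$ is irreducible over $\ovQ(X)$ for all $e$. Every non-constant function is a power of a reduced one.

Let $\widetilde X\to\P^1$ be the Galois closure of $\psi$, with group $G$, and let $G_0\subset G$ be the normal subgroup generated by the inertia groups above the points of $\Gm$. For a subgroup $J\subset G$, the function $\psi$ on $\widetilde X/J$ is toric if and only if $J\supset G_0$.

\begin{lemma}\label{lem:G0}
Let $\psi$ be reduced. Then $G_0$ is transitive on the generic fibre of $\psi$. For $m\geq1$, the function $\psi^m$ is virtually abelian if and only if $G_0$ is abelian.
\end{lemma}

\begin{proof}
Write $X=\widetilde X/J$. The intermediate cover $\widetilde X/G_0J\to\P^1$ is toric, hence trivial since $\psi$ is reduced. So $G_0J=G$, and $G_0$ is transitive.

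The fixed field of $G_0$ is the largest subextension of $\ovQ(\widetilde X)/\ovQ(\psi)$ unramified over $\Gm$, and has the form $\ovQ(\psi^{1/e_0})$. For every multiple $e$ of $e_0$, the Galois closure of $\ovQ(X)(\psi^{1/e})/\ovQ(\psi^{1/e})$ therefore has group $G_0$. The second claim follows, because the condition defining a virtually abelian function is preserved when $e$ is replaced by a multiple.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\mathfrak g$ be the genus of $X$, and let $I$ be the index in $\Z^n$ of the group generated by the $o_Q$. Then
$$
\deg f^a\leq I\max\bigl(1,\,2(2\mathfrak g-2+|\Sigma|)\bigr)\qquad\text{for all }a\in\cA.
$$
In particular, $\cA$ is finite.
\end{lemma}

\begin{proof}
Write $f^a=\psi^m$, with $\psi$ reduced of degree $d$. As $m$ divides every $\langle a,o_Q\rangle$ and $a$ is primitive, $m$ divides $I$. Suppose that $d\geq2$. The group $G_0$ is abelian and acts faithfully and transitively, so it acts freely. Hence all the points above a branch point of $\psi$ in $\Gm$ are ramified, and they account for at least $d/2$ zeros of $d\psi/\psi$, counted with multiplicity. This differential has at most $2\mathfrak g-2+|\Sigma|$ zeros.
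\end{proof}

We will use the following familiar remark twice. Suppose that $\widetilde X$ and the elements of $G$ are defined over a field $L\subset\ovQ$, and that $\alpha\in L$ is not a branch point. Then $G_L$ acts on $\psi^{-1}(\alpha)$ through a \emph{decomposition group} $J\subset G$, and $\widetilde X/J$ has an $L$-rational point above $\alpha$.

\section{Uniform Hilbert irreducibility over abelian extensions}\label{sec:HIT}

In this section we prove Theorem~\ref{thm:HIT}. We may enlarge $K$, $S$ and $D$ freely.

The second assertion follows from the first. Indeed, let $\varphi$ be reduced, and apply the first assertion to $\varphi$ on each of the curves $\widetilde X/J$ on which it is not toric. If $\zeta$ has large order, then $\gamma\zeta$ has large degree and is not a branch point. Its decomposition group over $K(\gamma)^\ab$ must then contain $G_0$, which is transitive.

For the first assertion, write $\varphi=\psi^m$ with $\psi$ reduced, of degree $d\geq2$. Let $e$ be a common multiple of the orders of the poles of $\psi$, and consider the curve with function field $\ovQ(X)(x)$, where $x^e=\psi$. On this curve $x$ has degree $d$ and simple poles. It is reduced, since $T^{e\ell}-\psi$ is irreducible over $\ovQ(X)$ for all $\ell$. A point $P\in X(K(\gamma)^\ab)$ with $\varphi(P)=\gamma\zeta$ lifts to a point defined over $K(\gamma_1)^\ab$ at which $x=\gamma_1\zeta_1$, where $\gamma_1^{me}=\gamma$ and $\zeta_1^{me}=\zeta$.

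So we may assume that $\varphi=x$ is reduced, of degree $d\geq2$, with simple $K$-rational poles, and that $K$ is Galois over $\Q$. Suppose for a contradiction that there are $S$-integers $\gamma_j\neq0$ of bounded degree, roots of unity $\zeta_j$ with orders tending to infinity, and points
$$
P_j\in X(K(\gamma_j)^\ab),\qquad x(P_j)=\gamma_j\zeta_j.
$$
Put $H_j=h(\gamma_j)$. After passing to a subsequence, $H_j$ is either bounded or tends to infinity.

\subsection{Parameters of bounded height}

Here we follow Step~(III) of the proof of \cite[Theorem~2.1]{OSSZ}. By Northcott's theorem we may assume that $\gamma_j=\gamma$ is constant. Enlarging $K$ and replacing $x$ by $x/\gamma$, we may take $\gamma=1$.

Since $x$ is reduced, Theorem~\ref{thm:Zannier} applies to the map $(x,x)$ on $X\times X$. Its exceptional set lies in finitely many subgroups $\{u^iw^l=1\}$ with $(i,l)\neq(0,0)$. For large $j$, such a subgroup contains $(\zeta_j,\tau\zeta_j)$ for at most $|l|$ conjugates $\tau\zeta_j$. Hence $(P_j,\tau P_j)$ has degree $d^2$ over $K^\cyc$ for some $\tau\in G_K$. But $K(\tau P_j)=K(P_j)$, so this degree is at most $d$, a contradiction.

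\subsection{An isometry commuting with the Galois action}

From now on $H_j\to\infty$. Since $\gamma_j$ is an $S$-integer, after replacing each triple $(\gamma_j,\zeta_j,P_j)$ by a conjugate over $K$ and passing to a subsequence, there is a fixed $v\in S$ with
\begin{equation}\label{eq:big}
\log|\gamma_j|_v\geq H_j/|S|.
\end{equation}
The field $M_j=K(\gamma_j,\zeta_j,P_j)$ is abelian over $K(\gamma_j)$, and has degree at most $d$ over $K(\gamma_j,\zeta_j)$.

\begin{lemma}\label{lem:theta}
There are automorphisms $\theta_j$ of $\ovQ$ preserving $|\cdot|_v$, and number fields $L_j\supset K(\gamma_j,\theta_j\gamma_j)$ of bounded degree, such that
$$
\tau\theta_j=\theta_j\tau\quad\text{on }M_j,\qquad\text{for all }\tau\in G_{L_j}.
$$
If $v$ is archimedean, then $\theta_j$ is complex conjugation. Otherwise $\theta_j$ fixes $K(\gamma_j)$, and the order of $\theta_j\zeta_j/\zeta_j$ tends to infinity.
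\end{lemma}

\begin{proof}
Let $v$ be non-archimedean, and take $L_j=K(\gamma_j)$. Extensions of $K_v$ of bounded degree contain boundedly many roots of unity. So the orbit of $\zeta_j$ under the decomposition group of $|\cdot|_v$ in $G_{L_j}$ has size tending to infinity, and we can choose $\theta_j$ in this group with $\theta_j\zeta_j/\zeta_j$ of order tending to infinity. The commutation holds as $M_j/L_j$ is abelian.

Let $v$ be archimedean, and let $\theta$ be the corresponding complex conjugation. The fields $L=K(\gamma_j,\theta\gamma_j)$ and $M=M_j\cdot\theta(M_j)$ are stable under $\theta$, and $M/L$ is abelian. So $\tau\mapsto\tau^{-1}\theta\tau\theta^{-1}$ is an endomorphism of $\Gal(M/L)$. Its image fixes $\zeta_j$, and hence has order at most $[M:L(\zeta_j)]\leq d^2$. We take for $L_j$ the fixed field of its kernel.
\end{proof}

The restriction of $\theta_j$ to $K$ does not depend on $j$. We denote the image under it of any object defined over $K$ by a prime; thus we have a curve $X'$ over $K$ with a function $x'$.

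\subsection{Independence of conjugate fibres}

Fix a non-principal ultrafilter on the set of indices $j$, and let $\Omega$ be the corresponding ultrapower of $\ovQ$. Let $E_0\subset\Omega$ consist of the classes of the sequences $(\alpha_j)$ for which $h(\alpha_j)/H_j\to0$ along the ultrafilter. By the usual bounds for the heights of sums, products and roots, $E_0$ is an algebraically closed field. It contains $\ovQ$ and all sequences of roots of unity. The elements $\gamma=(\gamma_j)$ and $\gamma'=(\theta_j\gamma_j)$ are not in $E_0$, so each is transcendental over it. Put $E=E_0(\gamma,\gamma')$.

A sequence of automorphisms $\tau_j\in G_{L_j}$ determines
$$
u=(\tau_j\zeta_j),\quad u'=(\theta_j\tau_j\zeta_j),\quad R=(\tau_jP_j),\quad R'=(\theta_j\tau_jP_j).
$$
Here $u,u'\in E_0$, $R\in X(\Omega)$ and $R'\in X'(\Omega)$, with $x(R)=\gamma u$ and $x'(R')=\gamma'u'$. The elements $u$ and $u'$ determine each other. They take infinitely many values as the sequence varies, because $[L_j(\zeta_j):L_j]\to\infty$.

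\begin{lemma}\label{lem:indep}
For every $r\geq1$ there are $r$ such quadruples $(u_i,u_i',R_i,R_i')$ with
$$
[E(R_1,R_1',\ldots,R_r,R_r'):E]=d^{2r}.
$$
\end{lemma}

\begin{proof}
Let $B,B'\subset\ovQ^*$ be the sets of branch points of $x$ and $x'$ in $\Gm$. Suppose that $E_1$ is a finite extension of $E_0(\gamma)$ which is unramified at all places where $\gamma u\in B$. Then the absolute Galois group of $E_1$ contains all the inertia groups above these places. By Lemma~\ref{lem:G0} it is transitive on $x^{-1}(\gamma u)$, and so
\begin{equation}\label{eq:full}
[E_1(R):E_1]=d.
\end{equation}
For a given $E_1$, the hypothesis holds for all but finitely many $u$. The same remarks apply to $\gamma'$, $u'$, $B'$ and $R'$.

Suppose first that $\gamma$ and $\gamma'$ are algebraically independent over $E_0$. By the above we can choose the quadruples successively so that the extensions
$$
E_0(\gamma,R_1,\ldots,R_r)/E_0(\gamma)\quad\text{and}\quad E_0(\gamma',R_1',\ldots,R_r')/E_0(\gamma')
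$$
both have degree $d^r$. The two larger fields are algebraically independent over the algebraically closed field $E_0$, hence linearly disjoint over it, and the lemma follows.

Suppose now that $E$ has transcendence degree one over $E_0$, and let $E_1$ be the extension of $E$ generated by the points already chosen. Excluding finitely many $u$, we have \eqref{eq:full}. To get $[E_1(R,R'):E_1(R)]=d$, it is enough that $E_1(R)/E_0(\gamma')$ be unramified wherever $\gamma'u'\in B'$. This holds unless some place of $E_1$ with $\gamma'u'\in B'$
\begin{enumerate}
\item[(i)] is ramified over $E_0(\gamma')$, or is a zero or pole of $\gamma$; or
\item[(ii)] also satisfies $\gamma u\in B$.
\end{enumerate}
Case (i) occurs for only finitely many $u'$. If $v$ is non-archimedean, then $\gamma'=\gamma$, while $u'/u\notin\ovQ$ by Lemma~\ref{lem:theta}; so (ii) never occurs. If $v$ is archimedean, then $uu'=1$, and a place as in (ii) is a zero of $\gamma\gamma'-bb'$ for some $b\in B$ and $b'\in B'$. These functions are non-zero by \eqref{eq:big}. They have finitely many zeros, each of which excludes finitely many $u$. The lemma follows by induction on $r$.
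\end{proof}

\subsection{The auxiliary polynomial}

Choose $y\in K(X)$, integral over $K[1/x]$, with $K(X)=K(x,y)$. As the poles of $x$ are simple and rational, the minimal polynomial of $y$ has $d$ roots $Y_1,\ldots,Y_d\in K[[t]]$, where $t=1/x$. These series and their conjugates $Y'_\nu$ are algebraic, so they converge on some $v$-adic disc around $0$. If $P\in X(\ovQ)$ and $|x(P)|_v$ is large, then for some $\nu$,
\begin{equation}\label{eq:branch}
y(P)=Y_\nu\bigl(1/x(P)\bigr)\qquad\text{and}\qquad\theta_j(y(P))=Y'_\nu\bigl(1/\theta_j(x(P))\bigr).
\end{equation}
The second equation follows from the first by the continuity of $\theta_j$. The point is that the same index $\nu$ occurs in both.

Fix $r\geq2$, take quadruples as in Lemma~\ref{lem:indep}, and put $T=\lfloor d^{r/2}\rfloor\geq2$. We look for a polynomial $\Phi$ over $E_0$ in $2r$ variables, of degree less than $d$ in each, such that for every $(\nu_1,\ldots,\nu_r)\in\{1,\ldots,d\}^r$,
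\begin{equation}\label{eq:vanish}
\Phi\bigl(Y_{\nu_1}(s/u_1),Y'_{\nu_1}(s'/u_1'),\ldots,Y_{\nu_r}(s/u_r),Y'_{\nu_r}(s'/u_r')\bigr)\in(s,s')^T
\end{equation}
in the ring $E_0[[s,s']]$. This is a system of $d^rT(T+1)/2<d^{2r}$ linear equations in $d^{2r}$ unknowns, so it has a solution $\Phi\neq0$. By Lemma~\ref{lem:indep}, the monomials of degree less than $d$ in each of the $y(R_i)$ and $y'(R_i')$ are linearly independent over $E$. Hence
$$
\beta=\Phi\bigl(y(R_1),y'(R_1'),\ldots,y(R_r),y'(R_r')\bigr)\neq0.
$$

We now return to sequences. For a set of $j$ in the ultrafilter, the components $\Phi_j$, $u_{ij}$, $u'_{ij}$ satisfy the finitely many equations \eqref{eq:vanish}, and $\beta_j\neq0$. In what follows limits are taken along the ultrafilter, with $r$ fixed. The coefficients of $\Phi_j$ have height $o(H_j)$, and $h(y(P))\ll h(x(P))+1$. Therefore
\begin{equation}\label{eq:hbeta}
h(\beta_j)\leq CrH_j+o(H_j),
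\end{equation}
where $C$ is independent of $r$.

Let $\tau\in G_{L_j}$. It fixes $K$, $\gamma_j$ and $\theta_j\gamma_j$, and it commutes with $\theta_j$ on $M_j$, which contains $u_{ij}$ and $y(R_{ij})$. Applying \eqref{eq:branch} to $\tau R_{ij}$, we find indices $\nu_i$, depending on $\tau$ and $j$, with
$$
\tau\bigl(y(R_{ij})\bigr)=Y_{\nu_i}\Bigl(\frac1{\gamma_j\cdot\tau u_{ij}}\Bigr),\qquad
\tau\bigl(y'(R'_{ij})\bigr)=Y'_{\nu_i}\Bigl(\frac1{\theta_j\gamma_j\cdot\tau u'_{ij}}\Bigr).
$$
So $\tau\beta_j$ is the value at $(s,s')=(1/\gamma_j,1/\theta_j\gamma_j)$ of the $\tau$-conjugate of one of the series \eqref{eq:vanish}. That series vanishes to order $T$ at the origin. On a fixed bidisc it is bounded by a constant times the largest coefficient of $\tau\Phi_j$. By the Schwarz lemma and \eqref{eq:big},
$$
\log|\tau\beta_j|_v\leq-\frac{TH_j}{|S|}+\sum_A\log^+|\tau A|_v+O(1),
$$
where $A$ runs over the coefficients of $\Phi_j$. Integrating over $G_{L_j}$ and using \eqref{eq:Liouville} and \eqref{eq:hbeta}, we obtain
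$$
\lfloor d^{r/2}\rfloor=T\leq Cr\,|S|\sup_j[L_j:\Q].
$$
This is false for large $r$, and Theorem~\ref{thm:HIT} is proved. \qed

\section{Bounds on the exponents of a relation}\label{sec:exp}

\begin{prop}\label{prop:exp}
Let $k\subset K$ be a subfield, and put $F=K\cdot k^\ab$. Suppose that $k$ is totally real, or that $\Gamma$ contains no algebraic unit of infinite order. Then there is a finite set of primitive vectors such that every $\Gamma$-dependent $P\in X(F)$ satisfies $f^a(P)\in\Gamma^\dv$ for some $a$ in this set.
\end{prop}

We may enlarge $K$, keeping $k$ and $\Gamma$ fixed, so we assume that $K$ is Galois over $\Q$ and that $\Sigma\subset X(K)$. Note that $F\subset K^\ab$. If the proposition fails, there is a sequence of distinct points $P\in X(F)\setminus\Sigma$ and primitive vectors $a$ with
$$
f^a(P)\in\Gamma^\dv,\qquad|a|\to\infty.
$$
We omit the index of the sequence and put $H=h_X(P)$. We pass to subsequences freely, all statements are meant for terms sufficiently far along, and implied constants do not depend on the term.

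\subsection{Monomials of small height}

Let $S$ be a finite set of places, containing the archimedean ones, such that $\Gamma$ consists of $S$-units and $c_v=0$ for $v\notin S$. We may assume that the support $\Sigma'$ of the divisor of $f^a$ is fixed. For $v\notin S$, formulae \eqref{eq:W1} and \eqref{eq:W2} show that $\lambda_{Q,v}(\tau P)=0$ for all $Q\in\Sigma'$ and $\tau\in G_K$. So $f^b(P)$ is an $S$-unit for every $b$ in the lattice of those vectors for which $f^b$ has divisor supported on $\Sigma'$. This lattice contains $a$. Replacing the $f_i$ by the monomials given by a basis of it, we may assume that \emph{all the $f_i(P)$ are $S$-units}. We have $n\geq2$, since the vectors $a$ are primitive and unbounded.

For $b\in\Z^n$ and $\sigma\in G_K$ put
$$
t_\sigma(b)=f^b(\sigma P)/f^b(P)\in F^*,\qquad\|b\|=\max_{\sigma\in G_K}h(t_\sigma(b)).
$$
The function $\|\cdot\|$ extends to a seminorm on $\R^n$ with $\|b\|\ll|b|H$. Since a power of $f^a(P)$ lies in $K$, every $t_\sigma(a)$ is a root of unity, and $\|a\|=0$.

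\begin{lemma}\label{lem:chi}
\begin{enumerate}
\item[(a)] Fix a finite extension $K_1/K$. If $b\in\Z^n$ and $t_\sigma(b)\in\mu$ for all $\sigma\in G_{K_1}$, then $b\in\Z a$.
\item[(b)] For $0<\varepsilon\leq1$ there is a non-zero $\chi\in\Z^n$ with $|\chi|\ll\varepsilon^{1-n}$ and $\|\chi\|\ll\varepsilon H$, where the implied constants do not depend on $\varepsilon$.
\item[(c)] We have $|a|\ll H^{n-1}$. In particular, $H\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), some power of $f^b(P)$ is an $S$-unit of $K_1$, and the same is true of $f^a(P)$. By Theorem~\ref{thm:Maurin}, $a$ and $b$ are linearly dependent, apart from finitely many terms of the sequence. As $a$ is primitive, $b\in\Z a$.

For (b), Minkowski's theorem gives a non-zero $\chi\in\Z^n$ with $|\chi|\ll\varepsilon^{1-n}$ at distance at most $\varepsilon$ from the line $\R a$, on which the seminorm vanishes.

For (c), take $\varepsilon=c/H$ with $c$ a small constant. By Theorem~\ref{thm:AZ} all the $t_\sigma(\chi)$ are roots of unity. So $\chi\in\Z a$ by (a), and $|a|\leq|\chi|\ll H^{n-1}$.
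\end{proof}

\subsection{Conjugates near the same zero or pole}

\begin{lemma}\label{lem:near}
Fix a place $v$, a point $Q\in\Sigma$ and $\delta>0$, and suppose that $m=\langle a,o_Q\rangle\neq0$. Let $P_1,P_2$ be conjugates of $P$ over $K$ with $\lambda_{Q,v}(P_i)\geq\delta H$, and let $\chi\in\Z^n$ with $|\chi|\leq H$. Then there is a root of unity $\eta$ such that
$$
\log\Bigl|\frac{f^\chi(P_2)}{\eta f^\chi(P_1)}-1\Bigr|_v\leq-\frac{\delta H}2,
$$
and $\eta^m$ is a power of the root of unity $\omega=f^a(P_2)/f^a(P_1)$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:local}, put $w=z(P_2)/z(P_1)$, $\Delta=g(z(P_2))-g(z(P_1))$ and $l=\langle\chi,o_Q\rangle$. Then
$$
\frac{f^\chi(P_2)}{f^\chi(P_1)}=w^l\exp\langle\chi,\Delta\rangle,\qquad\omega=w^m\exp\langle a,\Delta\rangle.
$$
The coordinates of $\Delta$ have $v$-adic size $O(e^{-\delta H})$. Those of the rational vector $b=\chi-(l/m)a$ have $v$-adic size $O(H^n)$, by Lemma~\ref{lem:chi}~(c). So $\exp\langle b,\Delta\rangle$ is defined, and is within $e^{-\delta H/2}$ of $1$. The number $\eta=w^l\exp\langle\chi-b,\Delta\rangle$ satisfies $\eta^m=\omega^l$, and has the required property.
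\end{proof}

For $\alpha\in\ovQ^*$, let $[\alpha]_v$ denote $|\alpha|_v$ if $v$ is archimedean, and the class of $\alpha$ modulo $\mu$ otherwise. The next lemma does not involve our sequence.

\begin{lemma}\label{lem:few}
Fix a place $v$, a point $Q\in\Sigma$ and $C\geq1$. There are an integer $N_0$ and a punctured $v$-adic disc around $Q$ with the following property. If $a,\chi\in\Z^n$ are linearly independent and $|a|\leq C|\langle a,o_Q\rangle|$, then on this disc each fibre of the map
$$
R\longmapsto\bigl([f^a(R)]_v,[f^\chi(R)]_v\bigr)
$$
has at most $N_0$ points.
\end{lemma}

\begin{proof}
Let $b\neq0$ be any vector over $\Q_v$ with $\langle b,o_Q\rangle=0$. Near $Q$ we have $d\langle b,g\rangle=\sum_ib_i\,df_i/f_i$. This differential is non-zero, since its residues $\langle b,o_{Q'}\rangle$ do not all vanish, and it has at most $2\mathfrak g-2+|\Sigma|$ zeros. So $\langle b,g(z)\rangle$ has a non-zero term of degree between $1$ and $\kappa=2\mathfrak g-1+|\Sigma|$.

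Put $a'=a/\langle a,o_Q\rangle$, and let $b$ be the non-zero vector $\chi-\langle\chi,o_Q\rangle a'$, rescaled so that $\max_i|b_i|_v=1$. It belongs to the compact set $\mathcal B$ of vectors in $\Q_v^n$ which have norm one and are orthogonal to $o_Q$.

Suppose that $v$ is non-archimedean. Taking $v$-adic logarithms in \eqref{eq:local}, we see that $\langle b,g(z)\rangle$ is constant on each fibre. By compactness, the largest of its coefficients of degrees $1,\ldots,\kappa$ is bounded away from zero for $b\in\mathcal B$. So on a sufficiently small disc, independent of $b$, one of these terms strictly dominates all terms of degree greater than $\kappa$. By the theory of Newton polygons, $\langle b,g(z)\rangle$ takes each value at most $\kappa$ times on that disc.

Suppose that $v$ is archimedean, and put $w(z)=z\exp\langle a',g(z)\rangle$. By \eqref{eq:local}, each fibre is contained in a set of the form
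\begin{equation}\label{eq:level}
|w(z)|=\rho,\qquad\operatorname{Re}\langle b,g(z)\rangle=c.
\end{equation}
Choose $\rho_0>0$ such that, for all real vectors $a'$ with $|a'|\leq C$, the map $w$ is injective near the disc $|z|\leq\rho_0$ and satisfies $|z|/2\leq|w(z)|\leq2|z|$ there. If $0<\rho<\rho_0/2$, the first equation in \eqref{eq:level} defines an analytic Jordan curve in this disc. The harmonic function $\operatorname{Re}\langle b,g\rangle$ is not constant on this curve, by the maximum principle. So \eqref{eq:level} has finitely many solutions with $|z|\leq\rho_0$. These solution sets are fibres of a compact semianalytic set under its projection to the parameters $(a',b,\rho,c)$. By Gabrielov's theorem \cite[Theorem~3.14]{BM}, such fibres have a bounded number of connected components. This proves the lemma for the disc $0<|z|<\rho_0/4$.
\end{proof}

\subsection{Points of large degree}

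We first obtain a contradiction when $[K(P):K]\to\infty$.

Call $v\in S$ \emph{admissible} if $v$ is non-archimedean or $k$ is totally real. We claim that
$$
h(\alpha)\ll\max_{v\text{ admissible}}\bigl|\log|\alpha|_v\bigr|\qquad(\alpha\in\Gamma^\dv).
$$
This is clear if $k$ is totally real. Otherwise the valuations at the non-archimedean places of $S$ embed $\Gamma$ modulo torsion in a lattice, so the right-hand side is a norm on $\Gamma\otimes\R$, and the claim follows.

By \eqref{eq:hmono} we have $h(f^a(P))\gg|a|H$. So there is a fixed admissible $v$ with $\bigl|\log|f^a(P)|_v\bigr|\gg|a|H$. The left-hand side does not change when $P$ is replaced by a conjugate over $K$. By \eqref{eq:W2} and the pigeonhole principle, there are a fixed $Q\in\Sigma$ and a set $V\subset G_K$ with $\vol(V)\geq1/|\Sigma|$ such that
$$
|\langle a,o_Q\rangle|\,\lambda_{Q,v}(\tau P)\gg|a|H\qquad(\tau\in V).
$$
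In particular, $\lambda_{Q,v}(\tau P)\geq\delta H$ for all $\tau\in V$, with a constant $\delta>0$. Integrating over $V$ and using \eqref{eq:W3}, we also get $|\langle a,o_Q\rangle|\gg|a|$.

We next define an endomorphism $\Theta$ of $\ovQ^*$. If $v$ is archimedean, let $\theta$ be complex conjugation, and put $\Theta(\alpha)=\alpha\,\theta(\alpha)$. Suppose that $v$ lies over a prime $p$. Some automorphism of $\overline{\Q}_p$ raises the roots of unity of order prime to $p$ to the power $p$, and those of $p$-power order to the power $1+p$. A suitable power $\theta$ of it fixes $K$, and acts on these two groups by exponents $q_1,q_2\geq2$. We put
$$
\Theta(\alpha)=\theta^2(\alpha)\,\theta(\alpha)^{-q_1-q_2}\alpha^{q_1q_2}.
$$
In both cases $\Theta$ is trivial on $\mu$, we have $h(\Theta(\alpha))\ll h(\alpha)$, and $|\Theta(\alpha)-1|_v\ll|\alpha-1|_v$ for $\alpha$ near $1$. Moreover, $\Theta$ commutes with $G_K$ on $F^*$. Indeed, $\theta$ preserves $K$, on which $G_K$ is trivial, and it fixes $k$ because $v$ is admissible, so it commutes with $G_K$ on $k^\ab$. Finally,
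\begin{equation}\label{eq:kernel}
\Theta(\alpha)=1\quad\Longrightarrow\quad[\alpha]_v=[1]_v.
\end{equation}
This is clear for archimedean $v$. Otherwise $\beta=\theta(\alpha)/\alpha^{q_2}$ satisfies $\theta(\beta)=\beta^{q_1}$, so $h(\beta)=0$. Then $h(\alpha)=q_2h(\alpha)$, and $\alpha\in\mu$.

Fix a small $\varepsilon>0$, and take $\chi$ as in Lemma~\ref{lem:chi}~(b). It is bounded and non-zero, hence linearly independent of $a$. Put $c=1/(2|\Sigma|^2)$, and call $\sigma\in G_K$ \emph{good} if the set
$$
V_\sigma=\{\tau\in V:\tau\sigma\in V\}
$$
has measure at least $c$. Let $\sigma$ be good, and put $\beta=\Theta(t_\sigma(\chi))$. For $\tau\in V_\sigma$, Lemma~\ref{lem:near} applied to $\tau P$ and $\tau\sigma P$ gives a root of unity $\eta$ with
$$
|\tau\beta-1|_v=\bigl|\Theta\bigl(\tau t_\sigma(\chi)/\eta\bigr)-1\bigr|_v\ll e^{-\delta H/2}.
$$
If $\beta\neq1$, then \eqref{eq:Liouville} yields
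$$
c\,\delta H/2-O(1)\leq[K:\Q]\,h(\beta-1)\ll\varepsilon H+1,
$$
which is impossible if $\varepsilon$ was chosen small enough. So $\Theta(t_\sigma(\chi))=1$ for every good $\sigma$.

The pairs $(\tau,\sigma)$ with $\tau\in V_\sigma$ form a set of measure $\vol(V)^2\geq2c$, and those with $\sigma$ not good have measure at most $c$. Hence, for some $\tau_0\in V$, the good $\sigma$ with $\tau_0\sigma\in V$ have measure at least $c$. They give at least $c\,[K(P):K]$ distinct points $R=\tau_0\sigma P$, all with $\lambda_{Q,v}(R)\geq\delta H$. Applying \eqref{eq:kernel} to $\tau_0t_\sigma(\chi)$ shows that $[f^\chi(R)]_v$ is the same at all these points. So is $[f^a(R)]_v$. As $[K(P):K]\to\infty$, this contradicts Lemma~\ref{lem:few}.

\subsection{Points of bounded degree}

We may now assume that $[K(P):K]$ is bounded. Then \eqref{eq:W3} gives $\lambda_{Q,v}(\tau P)\ll H$ for all $Q$, $v$ and $\tau$. There may be too few conjugates for the pigeonhole principle, and we replace it by an argument in the spirit of Weil's decomposition theorem (see \cite{Bom}). We may assume that the limits
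$$
w_Q=\lim\frac{\langle a,o_Q\rangle}{\deg f^a}\qquad(Q\in\Sigma)
$$
exist. The positive $w_Q$ have sum $1$, and the negative ones have sum $-1$.

\begin{lemma}\label{lem:collide}
There are a curve $Z\subset X\times X$ and a constant $\delta>0$ with the following property. For every $\sigma\in G_K$, either $(P,\sigma P)\in Z$, or there are $v\in S$, $\tau\in G_K$ and $Q\in\Sigma$ with $w_Q\neq0$ such that
$$
\lambda_{Q,v}(\tau P)\geq\delta H\qquad\text{and}\qquad\lambda_{Q,v}(\tau\sigma P)\geq\delta H.
$$
\end{lemma}

\begin{proof}
Let $L$ and $T$ be large integers. The sections of $\cO(LQ_0)\boxtimes\cO(LQ_0)$ on $X\times X$ form a $K$-vector space of dimension $L^2+O(L)$. For each ordered pair of distinct points $Q,Q'\in\Sigma$ with $w_Qw_{Q'}>0$, we require that the Taylor expansion at $(Q,Q')$ contain only monomials $z^iz'^{\,l}$ with
$$
i/|w_Q|+l/|w_{Q'}|\geq T.
$$
The number of linear conditions is
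$$
\sum_{(Q,Q')}\frac{T^2}2\,w_Qw_{Q'}+O(T)=T^2\Bigl(1-\frac12\sum_Qw_Q^2\Bigr)+O(T).
$$
So we can fix $T>L$ for which there is a non-zero solution. Let $Z$ be its divisor, with Weil functions $\lambda_{Z,v}\geq0$, and choose $\delta>0$ with $T(2-\delta|S|)>2L$.

Put $\rho_v=-\log|f^a(P)|_v/\deg f^a$. This is the same for all conjugates of $P$, and by \eqref{eq:hmono} we have $\sum_{v\in S}n_v|\rho_v|=2H+o(H)$. Given $v\in S$ and a conjugate $R$ of $P$, let $Q\in\Sigma$ maximise $\lambda_{Q,v}(R)$. By \eqref{eq:W1} and \eqref{eq:W2},
$$
|\rho_v-w_Q\lambda_{Q,v}(R)|\leq\mathcal E,
$$
where $\mathcal E=o(H)$ is independent of $v$ and $R$. Put $r_v=|\rho_v|-\mathcal E$ and $S'=\{v\in S:r_v\geq\delta H\}$. For $v\in S'$, the number $w_Q$ is non-zero with the sign of $\rho_v$, and
$$
\lambda_{Q,v}(R)\geq r_v/|w_Q|\geq\delta H.
$$

Suppose that both alternatives of the lemma fail for some $\sigma$. Then for all $v\in S'$ and $\tau\in G_K$, the points $Q$ and $Q'$ attached in this way to $\tau P$ and $\tau\sigma P$ are distinct. The vanishing conditions at $(Q,Q')$ give $\lambda_{Z,v}(\tau P,\tau\sigma P)\geq Tr_v-O(1)$. Summing over the places and integrating over $\tau$, we find that the height of $(P,\sigma P)$ with respect to $Z$ is at least
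$$
T\sum_{v\in S'}n_vr_v-O(1)\geq T(2-\delta|S|)H+o(H).
$$
But this height equals $2LH+O(1)$, which contradicts the choice of $\delta$.
\end{proof}

Let $K_1/K$ be a finite extension over which all the geometric components of $Z$ are defined. Apply Lemma~\ref{lem:chi}~(b) with $\varepsilon=(\log|a|)^{-2}$. Since $\log|a|\ll\log H$, the resulting vector satisfies
\begin{equation}\label{eq:chi2}
\chi\notin\Z a,\qquad|\chi|=o(H^{1/2}),\qquad\|\chi\|\ll H/(\log|a|)^2.
\end{equation}
We claim that $t_\sigma(\chi)\in\mu\cup K_1^*$ for every $\sigma\in G_K$.

Suppose first that the second alternative of Lemma~\ref{lem:collide} holds. By Lemma~\ref{lem:near}, we have $\log|\tau t_\sigma(\chi)/\eta-1|_v\leq-\delta H/2$ for some $\eta\in\mu$. The root of unity $\omega$ in that lemma has bounded degree, so $\eta$ has order $O(|a|)$. If $t_\sigma(\chi)\notin\mu$, then Lemma~\ref{lem:Baker} and \eqref{eq:chi2} give
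$$
H\ll(\|\chi\|+1)\log|a|\ll H/\log|a|+\log H,
$$
which is false. So $t_\sigma(\chi)\in\mu$.

Suppose instead that $(P,\sigma P)$ lies on a component $W$ of $Z$. Since $H\to\infty$, the first projection of $W$ is non-constant, and $(P,\sigma P)$ lifts to a point of the normalisation of $W$ of height $\asymp H$. Apply \eqref{eq:hmono} on this curve to the functions $\tilde f_i=(f_i\circ\mathrm{pr}_2)/(f_i\circ\mathrm{pr}_1)$. By \eqref{eq:chi2}, both $h(t_\sigma(\chi))$ and the error term are $o(H)$, so $\deg\tilde f^\chi=0$. Thus $\tilde f^\chi$ is a constant function defined over $K_1$, and $t_\sigma(\chi)\in K_1^*$. This proves the claim.

We have $t_{\sigma\sigma'}(\chi)=t_\sigma(\chi)\cdot\sigma(t_{\sigma'}(\chi))$. By the claim, $\sigma\mapsto t_\sigma(\chi)$ therefore induces a homomorphism $G_{K_1}\to\ovQ^*/\mu$. Its image is finite and its target is torsion-free, so it is trivial. Lemma~\ref{lem:chi}~(a) now gives $\chi\in\Z a$, contrary to \eqref{eq:chi2}. This completes the proof of Proposition~\ref{prop:exp}. \qed

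\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Proposition~\ref{prop:exp} with $k=\Q$ in case (a), and with $k=K$ in cases (b) and (c). In case (d) the only primitive vectors are $\pm1$. In every case, it remains to consider finitely many primitive vectors $a$. Toric functions are virtually abelian, so it is enough to prove the following.

\begin{prop}\label{prop:single}
Let $\varphi\in K(X)$ be non-constant and not toric. Then the points $P\in X(K^\ab)$ with $\varphi(P)\in\Gamma^\dv$ have bounded degree over $K$. If there are infinitely many of them, then $\varphi$ is virtually abelian.
\end{prop}

\begin{proof}
Write $\varphi=\psi^m$ with $\psi$ reduced, and enlarge $K$ so that $\psi\in K(X)$. Let $S$ be a finite set of places, containing the archimedean ones, such that $\Gamma$ consists of $S$-units. For a point $P$ as in the statement, $\alpha=\psi(P)$ lies in $\Gamma^\dv\cap K^\ab$.

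Let $w$ be the number of roots of unity in $K$. By a theorem of Schinzel \cite[Theorem~2]{Sch}, if $c\in K^*$ and $T^e-c$ has abelian Galois group over $K$, then $c^w$ is an $e$-th power in $K$. Taking $c=\alpha^e\in\Gamma$, we get $\alpha^w\in\mu K^*$. Hence $\alpha=\gamma\zeta$, where $\zeta\in\mu$ and $\gamma$ is a $w$-th root of an $S$-unit of $K$. All such $\gamma$ lie in one number field. Theorem~\ref{thm:HIT}, applied over that field, shows that $\zeta$ has bounded order. So all the values $\psi(P)$ are $S$-units of a single number field $K_2\supset K$, and the points $P$ have bounded degree.

Suppose that there are infinitely many points $P$. Enlarge $K_2$ so that the Galois closure $\widetilde X$ of $\psi$ and the elements of its group $G$ are defined over $K_2$. Infinitely many of the values $\psi(P)$ have the same decomposition group $J$ over $K_2$. Then $\widetilde X/J$ has infinitely many $K_2$-points at which $\psi$ is an $S$-unit. By Siegel's theorem on integral points, this curve has genus zero, and $\psi$ has only one zero and one pole on it. So $\psi$ is toric on $\widetilde X/J$, and $J\supset G_0$.

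By Lemma~\ref{lem:G0}, the fibre through such a point $P$ is therefore irreducible over $K_2$. Since $K_2(P)/K_2$ is abelian, $K_2(P)$ is the splitting field of this fibre, and its Galois group $J$ is abelian. Hence $G_0$ is abelian, and $\varphi$ is virtually abelian by Lemma~\ref{lem:G0}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
If $\cA$ is empty, the finiteness statements follow from cases (c) and (a) of Theorem~\ref{thm:main}. Conversely, let $a\in\cA$. Choose $e$ such that, with $x^e=f^a$, the extension $\ovQ(X)(x)/\ovQ(x)$ is abelian. Let $Y$ be the curve with function field $\ovQ(X)(x)$. Choose a finite extension $K'/K$ over which $Y$, the function $x$, the map $Y\to X$ and the automorphisms of the cover $x:Y\to\P^1$ are all defined. For all but finitely many $j\geq1$, the points of $Y$ above $x=2^j$ are defined over $K'^{\,\ab}$, and their images $P$ in $X$ lie outside $\Sigma$ and satisfy $f^a(P)=2^{ej}$. So $X(K'^{\,\ab})$ has infinitely many $\langle2\rangle$-dependent points.
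\end{proof}

\end{document}
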